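\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\nB}[1]{\lVert#1\rVert_B}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cts}{\mathcal{C}}
\newcommand{\dr}{\mathcal{D}_r}
\newcommand{\dlr}{\mathcal{D}_{\ell,r}}
\newcommand{\esm}{\bar{\Gamma}}
\newcommand{\proj}{\mathcal{L}}
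\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of differentiability of Skorokhod maps]{A short proof of directional differentiability of Skorokhod maps in convex polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The response of a reflected process in a convex polyhedral domain to a small change in its data is described by a directional derivative of the extended Skorokhod map. Under the standard geometric conditions on the directions of reflection, Lipshutz and Ramanan proved that this derivative exists whenever the reflected path has the boundary jitter property, up to the time the path reaches an exceptional set, and that it is determined by a linear problem called the derivative problem. We give a short proof of their theorem in its full generality. The proof rests on an elementary maximum principle, which we apply directly to the difference quotients. It treats all parts of the boundary and all continuous perturbations at once, and it uses only three of the four conditions in the boundary jitter property.
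\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}

Many constrained processes, such as the reflected Brownian motions that approximate queueing networks, live in a convex polyhedron and are pushed in an oblique direction on each of its faces. Such a process can often be written as $\esm(X)$, where $X$ is an unconstrained path and $\esm$ is a deterministic map, the extended Skorokhod map (ESM), which solves the extended Skorokhod problem (ESP) of Ramanan \cite{Ram06}. Questions about the sensitivity of the process then become questions about the limit of $\ve^{-1}(\esm(X+\ve\psi)-\esm(X))$ as $\ve\downarrow0$. A geometric condition of Dupuis and Ishii \cite{DI91} ensures that these quotients are bounded. Their convergence is more delicate, because the constrained path may move between different faces infinitely often in a finite time.

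Mandelbaum and Massey \cite{MM95} computed the limit in one dimension, and Mandelbaum and Ramanan \cite{MR10} treated Harrison--Reiman maps on the orthant with the help of their monotonicity. Andres \cite{And09} differentiated a reflected diffusion in a polyhedron with respect to its starting point, up to its first visit to an intersection of faces. The general result is due to Lipshutz and Ramanan \cite{LR18}. They introduced the boundary jitter property and the derivative problem (DP), and showed that under the former the directional derivative exists and is characterized by the latter. Their theorem underlies the sensitivity analysis of reflected diffusions in \cite{LR19,LR21}, which in turn has been applied to the basic adjoint relationship \cite{LZ26}. In a different direction, Brokate and Christof \cite{BC26} determined the polyhedra for which the map with normal reflection is directionally differentiable at all continuous inputs of bounded variation.

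The proof in \cite{LR18}, which is the only one we know of, proceeds by induction on the number of faces that meet at a point of the path. The base case comes from the one-dimensional theory. The inductive step is carried out for a dense class of perturbations that are constant near visits to corners. It uses nested sequences of hitting times, convergence of infinite products of oblique projections (obtained through their adjoints), and a Lipschitz estimate for a projected ESP. A path that starts at a corner requires a further argument.

The goal of this paper is a proof that needs none of these steps. We consider the limit points of the component of the difference quotients along the directions of reflection at a given boundary point, take one of largest norm, and choose a linear functional that attains this norm. We then go back to the last time at which either constrained path could have increased the functional. At that time the functional is at least as large, and one of the two paths lies on a face. The geometric condition allows this only if the largest norm is small. The boundary jitter property serves to keep the step back short.

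Several ingredients come from earlier work. Arguing at an extremal point of the Dupuis--Ishii set is how Lipschitz continuity is proved in \cite{DI91,Ram06} and, for the DP, in \cite{LR18}; the associated norm and its dual are studied in \cite{DR99}. Lemma \ref{lem:max} below is an abstract form of that argument. The strict contraction of adjoint projections in \cite[Section 8.2]{LR18} has the same geometric source, and is related to the theory of paracontracting matrices \cite{EKN90}, which was linked to Skorokhod maps in \cite{KV01}. Proving convergence by showing that the difference quotients have only one cluster point is a familiar strategy, followed for instance in \cite{BC26}. What we add is the application of the extremal argument to a set of limit points of the difference quotients themselves (Proposition \ref{prop:key}).

In short, this paper provides:
\begin{itemize}
\item a maximum principle that yields both the Lipschitz continuity of the ESM and uniqueness for the DP (Sections \ref{sec:lip} and \ref{sec:dp});
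\item a local estimate for the difference quotients, valid for any number of faces and any continuous perturbation (Section \ref{sec:local});
\item a proof of the main theorem of \cite{LR18} that does not use condition 2 of the boundary jitter property (Section \ref{sec:proof}).
\end{itemize}
The only result on Skorokhod maps that we use without proof is the existence of solutions to the ESP, from \cite{Ram06}. No result of \cite{LR18} is assumed.

\subsection{Outline of the paper}

Section \ref{sec:esp} defines the ESP and proves the maximum principle. The theorem is stated in Section \ref{sec:main}. Two facts about the DP are established in Section \ref{sec:dp}. Section \ref{sec:local} contains the local estimate, and Section \ref{sec:proof} deduces the theorem from it.

\subsection{Notation}

We write $\ip{\cdot,\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm on $\R^J$, and $A^\circ$ and $\partial A$ for the interior and boundary of a set $A$. The convex cone and the subspace generated by $A$ are $\cone A$ and $\spn A$; both equal $\{0\}$ if $A$ is empty. We set $\sgn0\doteq0$ and $\inf\emptyset\doteq\infty$.

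The space of continuous functions from $[0,\infty)$ to $\R^J$ is $\cts$, and $\cts_A$ consists of those that start in $A$. For $T\le\infty$, we let $\dlr[0,T)$ be the set of $\R^J$-valued functions on $[0,T)$ that have finite one-sided limits $f(t\pm)$ and are continuous from at least one side at every $t\in(0,T)$, and that have a finite right limit at $0$. Its right continuous elements form $\dr[0,T)$. Neighborhoods of a time are taken relative to $[0,\infty)$.

\section{The extended Skorokhod problem}\label{sec:esp}

In this section we set up the ESP (Section \ref{sec:espdef}), prove the maximum principle and the Lipschitz estimate (Section \ref{sec:lip}), and define the ESM and its directional derivatives (Section \ref{sec:exist}).

\subsection{Statement of the problem}\label{sec:espdef}

Let $\I\doteq\{1,\dots,N\}$. For $i\in\I$, fix a unit vector $n_i\in\R^J$, a constant $c_i\in\R$ and a direction of reflection $d_i\in\R^J$ with $\ip{d_i,n_i}=1$. The domain and its faces are
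\[
G\doteq\{x\in\R^J:\ip{x,n_i}\geq c_i\text{ for all }i\in\I\},\qquad F_i\doteq\{x\in G:\ip{x,n_i}=c_i\},
\]
and $G^\circ$ is assumed to be nonempty. For $x\in G$ put
\[
\I(x)\doteq\{i\in\I:x\in F_i\},\qquad d(x)\doteq\cone\{d_i:i\in\I(x)\}.
\]
Since the faces are closed, $\I(y)\subseteq\I(x)$ for all $y\in G$ near $x$. For a path $Z$ in $G$ and a time interval $U$, the faces visited by $Z$ during $U$ are indexed by
\[
\I_Z(U)\doteq\bigcup_{s\in U}\I(Z(s)).
\]

\begin{defn}\label{def:esp}
A pair $(Z,Y)\in\cts\times\cts$ solves the ESP for $X\in\cts$ if $Z=X+Y$, the path $Z$ stays in $G$, $Y(0)\in d(Z(0))$, and
\begin{equation}\label{eq:esp}
Y(t)-Y(s)\in\cone\{d_i:i\in\I_Z((s,t])\},\qquad 0\le s<t.
\end{equation}
\end{defn}

By \eqref{eq:esp} and continuity, $Y$ is constant on $[s,t]$ whenever $Z$ stays in $G^\circ$ during $(s,t)$.

\subsection{A maximum principle and Lipschitz continuity}\label{sec:lip}

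The following condition of Dupuis and Ishii \cite{DI91} is in force throughout the paper.

\begin{ass}\label{ass:B}
There are a constant $\delta>0$ and a compact, convex, symmetric set $B\subset\R^J$ with $0\in B^\circ$ that have the following property. If $i\in\I$, $z\in\partial B$ and $|\ip{z,n_i}|<\delta$, then $d_i$ is orthogonal to every inward normal to $B$ at $z$.
\end{ass}

Here an inward normal at $z$ is a unit vector $\nu$ with $\ip{\nu,y-z}\geq0$ for all $y\in B$. Let $\nB{\cdot}$ be the norm whose unit ball is $B$. We say that $\nu\in\R^J$ \emph{supports} $z\neq0$ if $\ip{\nu,z}=\nB{z}$ and $\ip{\nu,y}\le\nB{y}$ for all $y\in\R^J$. Every $z\ne0$ has such a vector $\nu$, by the supporting hyperplane theorem, and $-\nu/|\nu|$ is then an inward normal to $B$ at $z/\nB{z}$. For any $\nu\in\R^J$ we write
\[
\sigma_i(\nu)\doteq\sgn\ip{\nu,d_i}.
\]
The first lemma is a form of \cite[Lemma 2.1]{DI91}.

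\begin{lem}\label{lem:sign}
If $\nu$ supports $z\neq0$ and $\sigma_i(\nu)\neq0$, then $\sigma_i(\nu)\ip{z,n_i}\geq\delta\nB{z}$.
\end{lem}

\begin{proof}
Assumption \ref{ass:B} gives $|\ip{z,n_i}|\geq\delta\nB{z}$, so only the sign is in question. Let $y\doteq z-\ip{z,n_i}d_i$, so that $\ip{y,n_i}=0$. If $y\neq0$ and $\mu$ supports $y$, then $\ip{\mu,d_i}=0$ by Assumption \ref{ass:B}, and so $\nB{y}=\ip{\mu,y}=\ip{\mu,z}\le\nB{z}$. This inequality also holds if $y=0$. Hence
\[
\ip{z,n_i}\ip{\nu,d_i}=\ip{\nu,z}-\ip{\nu,y}\geq\nB{z}-\nB{y}\geq0.\qedhere
\]
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $K\subset\R^J$ be bounded and let $c\geq0$. Suppose that whenever $z\in K$ and $\nu\in\R^J$ satisfy $\ip{\nu,z}>0$, there are $y\in K$ and $i\in\I$ with
\begin{equation}\label{eq:max}
\sigma_i(\nu)\neq0,\qquad\ip{\nu,y}\geq\ip{\nu,z},\qquad\sigma_i(\nu)\ip{y,n_i}\le c.
\end{equation}
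Then $\nB{z}\le c/\delta$ for all $z\in K$.
\end{lem}

\begin{proof}
We may assume that $m\doteq\sup_{z\in K}\nB{z}>0$. Choose $z_k\in K$ converging to a point $z$ with $\nB{z}=m$, and let $\nu$ support $z$. For large $k$ we have $\ip{\nu,z_k}>0$, and the hypothesis provides $y_k\in K$ and $i_k\in\I$. Along a subsequence, $i_k=i$ is constant and $y_k\to y$. Then $m\le\ip{\nu,y}\le\nB{y}\le m$, so $\nu$ supports $y$ as well. By Lemma \ref{lem:sign}, $\delta m\le\sigma_i(\nu)\ip{y,n_i}\le c$.
\end{proof}

The point $y$ in \eqref{eq:max} will always be found by going back in time. Let $(Z_1,Y_1)$ and $(Z_2,Y_2)$ solve the ESP for $X_1$ and $X_2$, and let $\nu\in\R^J$. We call $r$ a \emph{$\nu$-contact time} of $(Z_1,Z_2)$, with index $i$, if
\[
\sigma_i(\nu)=1\text{ and }Z_1(r)\in F_i,\qquad\text{or}\qquad\sigma_i(\nu)=-1\text{ and }Z_2(r)\in F_i.
\]
The $\nu$-contact times form a closed set.

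\begin{lem}\label{lem:contact}
Let $\xi\doteq Y_1-Y_2$ and $s\geq0$. If $[0,s]$ contains no $\nu$-contact time, then $\ip{\nu,\xi(s)}\le0$. Otherwise, the last $\nu$-contact time $r$ in $[0,s]$ and any index $i$ of it satisfy
\begin{equation}\label{eq:contact}
\ip{\nu,\xi(r)}\geq\ip{\nu,\xi(s)},\qquad\sigma_i(\nu)\ip{Z_1(r)-Z_2(r),n_i}\le0.
\end{equation}
\end{lem}

\begin{proof}
Outside the contact times, $Z_1$ visits only faces $F_j$ with $\ip{\nu,d_j}\le0$, and $Z_2$ visits only faces $F_j$ with $\ip{\nu,d_j}\geq0$. By Definition \ref{def:esp}, this gives the first assertion and the first inequality in \eqref{eq:contact}. The second inequality holds because $\ip{\cdot,n_i}$ attains its minimum over $G$ on $F_i$.
\end{proof}

We can now recover the Lipschitz estimate of \cite{DI91,Ram06}, allowing inputs that start outside $G$.

\begin{prop}\label{prop:lip}
For all $T\geq0$ and $s\in[0,T]$,
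\[
\nB{Y_1(s)-Y_2(s)}\le\delta^{-1}\sup_{r\in[0,T]}|X_1(r)-X_2(r)|.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:max} to $K\doteq\xi([0,T])$, with $c$ equal to the supremum above. If $z=\xi(s)$ and $\ip{\nu,z}>0$, take $r$ and $i$ from Lemma \ref{lem:contact}. Then $y\doteq\xi(r)$ satisfies \eqref{eq:max}, since $\xi=(Z_1-Z_2)-(X_1-X_2)$ and $|n_i|=1$.
\end{proof}

\subsection{Existence of solutions and directional derivatives}\label{sec:exist}

Our second standing assumption is the following.

\begin{ass}\label{ass:pi}
There is a map $\pi:\R^J\to G$ that fixes each point of $G$ and satisfies $\pi(x)-x\in d(\pi(x))$ for all $x\in\R^J$.
\end{ass}

Under Assumptions \ref{ass:B} and \ref{ass:pi}, the ESP has a solution for every $X\in\cts_G$ \cite[Lemma 2.6 and Theorem 3.3]{Ram06}. For general $X\in\cts$, solve it for $X+\pi(X(0))-X(0)$ and add the constant $\pi(X(0))-X(0)$ to $Y$. The solution $(Z,Y)$ is unique by Proposition \ref{prop:lip}, and the ESM is defined by $\esm(X)\doteq Z$. Its directional derivative at $X$ along $\psi\in\cts$ is the pointwise limit
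\[
\nabla_\psi\esm(X)(t)\doteq\lim_{\ve\downarrow0}\frac{\esm(X+\ve\psi)(t)-\esm(X)(t)}{\ve},
\]
at those $t$ for which it exists.

If $p\in G$ and $p-x\in d(p)$, then the constant pair $(p,p-x)$ solves the ESP for the constant input $x$. Proposition \ref{prop:lip} with $T=0$ therefore shows that $\pi(x)$ is the only such point $p$, that $\pi$ is continuous, and that $\esm(X)(0)=\pi(X(0))$. The derivative at time zero is thus covered by the next lemma (compare \cite[Section 5.3]{DI91}).

\begin{lem}\label{lem:pi}
For $x\in G$ and $v\in\R^J$, the quotient $(\pi(x+\ve v)-x)/\ve$ takes the same value $\nabla_v\pi(x)$ for all small $\ve>0$, and $\nabla_v\pi(x)-v\in d(x)$.
\end{lem}

\begin{proof}
Fix $\ve>0$ so small that $p\doteq\pi(x+\ve v)$ satisfies $\I(p)\subseteq\I(x)$. Then $p-x-\ve v\in d(p)\subseteq d(x)$. For $\lambda\in(0,1]$, the point $q\doteq x+\lambda(p-x)\in G$ lies on every face that contains $p$. Hence $q-(x+\lambda\ve v)=\lambda(p-x-\ve v)\in d(q)$, which means that $q=\pi(x+\lambda\ve v)$.
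\end{proof}

\section{Main result}\label{sec:main}

In this section we recall two definitions from \cite{LR18} (Sections \ref{sec:jitter} and \ref{sec:dpdef}) and state the theorem (Section \ref{sec:thm}).

\subsection{The boundary jitter property}\label{sec:jitter}

Let $\Sm$ be the set of points of $G$ that lie on exactly one face, and let $\Ns$ be the set of those that lie on at least two. Given a solution $(Z,Y)$ of the ESP, put
\[
A_i\doteq\{t\geq0:\I(Z(t))=\{i\}\},\qquad i\in\I.
\]

\begin{defn}\label{def:jitter}
The pair $(Z,Y)$ has the boundary jitter property on $[0,T)$ if the following conditions hold.
\begin{itemize}
\item[1.] If $t<T$ and $Z(t)\in\Sm$, then there is no neighborhood of $t$ on which $Y$ is constant.
\item[2.] The set $\{t<T:Z(t)\in\Ns\}$ has Lebesgue measure zero.
\item[3.] If $T>0$ and $Z(0)\in\Ns$, then $A_i$ accumulates at $0$ from the right for every $i\in\I(Z(0))$.
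\item[4.] If $0<t<T$ and $Z(t)\in\Ns$, then $A_i$ accumulates at $t$ from the left for every $i\in\I(Z(t))$.
\end{itemize}
\end{defn}

\subsection{The derivative problem}\label{sec:dpdef}

With each $x\in G$ we associate the subspaces
\[
H_x\doteq\{y\in\R^J:\ip{y,n_i}=0\text{ for all }i\in\I(x)\},\qquad D_x\doteq\spn\{d_i:i\in\I(x)\}.
\]

\begin{defn}\label{def:dp}
A pair $(\phi,\eta)$ of functions in $\dr[0,T)$ solves the DP associated with $Z$ for $\psi$ on $[0,T)$ if $\phi=\psi+\eta$, $\phi(t)\in H_{Z(t)}$ for all $t<T$, $\eta(0)\in D_{Z(0)}$, and
\begin{equation}\label{eq:dp}
\eta(t)-\eta(s)\in\spn\{d_i:i\in\I_Z((s,t])\},\qquad0\le s<t<T.
\end{equation}
\end{defn}

\subsection{Existence and characterization of directional derivatives}\label{sec:thm}

Define
\[
\W\doteq\{x\in\Ns:H_x+D_x\neq\R^J\},\qquad\tau\doteq\inf\{t\geq0:Z(t)\in\W\}.
\]
For $\phi\in\dr[0,\tau)$ and $t\in(0,\tau)$, let
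\begin{equation}\label{eq:Theta}
\Theta_Z(\phi)(t)\doteq
\begin{cases}
\phi(t-)&\text{if }\I(Z(t))=\{i\}\text{ and }\ip{\phi(t-),n_i}\geq0\text{ for some }i\in\I,\\
\phi(t)&\text{otherwise.}
\end{cases}
\end{equation}
The following is the main theorem of \cite[Section 3.3]{LR18}, with condition 2 removed from its hypotheses.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:B} and \ref{ass:pi} hold. Let $(Z,Y)$ solve the ESP for $X\in\cts_G$, and suppose that conditions 1, 3 and 4 of the boundary jitter property hold on $[0,\tau)$. Then for every $\psi\in\cts$:
\begin{itemize}
\item[1.] $\nabla_\psi\esm(X)(t)$ exists for all $t\in[0,\tau)$, and $\nabla_\psi\esm(X)\in\dlr[0,\tau)$;
\item[2.] the DP associated with $Z$ for $\psi$ has exactly one solution $(\phi,\eta)$ on $[0,\tau)$;
\item[3.] $\nabla_\psi\esm(X)(t+)=\phi(t)$ for all $t\in[0,\tau)$;
\item[4.] $\nabla_\psi\esm(X)(0)=\nabla_{\psi(0)}\pi(X(0))$, and $\nabla_\psi\esm(X)(t)=\Theta_Z(\phi)(t)$ for all $t\in(0,\tau)$.
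\end{itemize}
If in addition the vectors $d_i$, $i\in\I(x)$, are linearly independent for each $x\in\partial G$, then $\tau=\infty$.
\end{theorem}

The proof is given in Section \ref{sec:proof}, and its plan is as follows. For $t<\tau$ and $x=Z(t)$, we split the difference quotients along $\R^J=H_x\oplus D_x$. Near $t$ the constraining terms move only within $D_x$, so the $H_x$-component changes exactly as that of $\psi$ does. The maximum principle shows that the $D_x$-component is small just after $t$. It follows that every cluster point of the quotients has right limits, and that these solve the DP. Uniqueness for the DP then leaves room for only one cluster point.

\section{The derivative problem}\label{sec:dp}

In this section we prove the two properties of the DP that we need. Both appear in \cite[Sections 5 and 8]{LR18}.

\begin{lem}\label{lem:unique}
The DP associated with $Z$ for $\psi$ has at most one solution on $[0,T)$.
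\end{lem}

\begin{proof}
The difference of two solutions has the form $(\eta,\eta)$ and solves the DP for $\psi=0$. Fix $t<T$ and let $K\doteq\eta([0,t])$, which is bounded. Suppose that $s\le t$ and $\ip{\nu,\eta(s)}>0$. Since $\eta(s)\in\spn\{d_i:i\in\I_Z([0,s])\}$, there is a last time $r\le s$ at which $Z$ lies on a face $F_i$ with $\sigma_i(\nu)\neq0$. Then $\ip{\nu,\eta(r)}=\ip{\nu,\eta(s)}$ by \eqref{eq:dp}, and $\ip{\eta(r),n_i}=0$ because $\eta(r)\in H_{Z(r)}$. Lemma \ref{lem:max} with $c=0$ gives $K=\{0\}$.
\end{proof}

\begin{lem}\label{lem:split}
We have $\R^J=H_x\oplus D_x$ for all $x\in G\setminus\W$. If the vectors $d_i$, $i\in\I(x)$, are linearly independent for each $x\in\partial G$, then $\W=\emptyset$.
\end{lem}

\begin{proof}
Let $x\in G$. If $z\in H_x$ is nonzero and $\nu$ supports $z$, then $\nu$ is orthogonal to $D_x$ by Lemma \ref{lem:sign}. As $\ip{\nu,z}>0$, we get $z\notin D_x$. Thus $H_x\cap D_x=\{0\}$. The codimension of $H_x$ is at most the cardinality of $\I(x)$, so $H_x+D_x=\R^J$ whenever the $d_i$, $i\in\I(x)$, are linearly independent. This proves the second assertion. It also proves the first for $x\notin\Ns$, while for $x\in\Ns\setminus\W$ the sum is $\R^J$ by definition.
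\end{proof}

For $x\in G\setminus\W$, let $\proj_x$ be the projection onto $H_x$ along $D_x$, and let $Q_xy\doteq y-\proj_xy$ be the complementary projection onto $D_x$. Note that
\begin{equation}\label{eq:Q}
\ip{Q_xy,n_i}=\ip{y,n_i},\qquad y\in\R^J,\ i\in\I(x).
\end{equation}

\section{Directional derivatives: A local estimate}\label{sec:local}

In this section and the next, we assume the hypotheses of Theorem \ref{thm:main} and fix $\psi\in\cts$. Let $(Z_\ve,Y_\ve)$ solve the ESP for $X+\ve\psi$, and set
\[
\phi_\ve\doteq\frac{Z_\ve-Z}{\ve},\qquad\eta_\ve\doteq\frac{Y_\ve-Y}{\ve}=\phi_\ve-\psi.
\]
By Proposition \ref{prop:lip}, these functions are bounded on compact intervals, uniformly in $\ve>0$. In particular, $(Z_\ve,Y_\ve)\to(Z,Y)$ uniformly on compact intervals. If $U$ is a compact interval, then $Z(U)$ is at a positive distance from each face that it misses. Therefore, for all small $\ve$,
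\begin{equation}\label{eq:loc}
\I_{Z_\ve}(U)\subseteq\I_Z(U)\qquad\text{and}\qquad\eta_\ve(s)-\eta_\ve(r)\in\spn\{d_i:i\in\I_Z(U)\}\quad\text{for }r,s\in U.
\end{equation}
A \emph{window} at $t\in[0,\tau)$ is a compact interval $U\subset[0,\tau)$ that is a neighborhood of $t$ and satisfies $\I_Z(U)=\I(Z(t))$. Since $Z$ is continuous, there are arbitrarily small windows at $t$.

\subsection{Consequences of the boundary jitter property}

We call $t\in(0,\tau)$ an \emph{entrance time} if $Z(t)\in\partial G$ and $Z$ stays in $G^\circ$ during $(s,t)$ for some $s<t$. The boundary jitter property enters the proof only through the following lemma.

\begin{lem}\label{lem:jitter}
Let $t\in[0,\tau)$ and $i\in\I(Z(t))$.
\begin{itemize}
\item[(i)] If $t>0$ is not an entrance time, then $A_i$ accumulates at $t$ from the left.
\item[(ii)] If $t$ is an entrance time, then $Z(t)\in\Sm$. If $t$ is an entrance time or $t=0$, then $A_i$ accumulates at $t$ from the right.
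\item[(iii)] If $t\in A_i$ and $V$ is a neighborhood of $t$, then $Z_\ve$ visits $F_i$ during $V$ for all small $\ve$.
\end{itemize}
\end{lem}

\begin{proof}
If $Z(t)\in\Ns$, then $t$ is not an entrance time by condition 4, and (i) and (ii) are conditions 4 and 3, respectively. Suppose then that $\I(Z(t))=\{i\}$, and let $U$ be a window at $t$. Each $s\in U$ satisfies either $s\in A_i$ or $Z(s)\in G^\circ$, which gives (i). If (ii) failed, then $Z$ would lie in $G^\circ$ on a punctured neighborhood of $t$. Then $Y$ would be constant near $t$, contrary to condition 1.

For (iii), take $U\subseteq V$. By condition 1, $Y$ is not constant on $U$, so neither is $Y_\ve$ for small $\ve$. Hence $Z_\ve$ visits some face during $U$, and by \eqref{eq:loc} this face is $F_i$.
\end{proof}

\subsection{The key estimate}

\begin{prop}\label{prop:key}
Let $t\in[0,\tau)$ and $x\doteq Z(t)$.
\begin{itemize}
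\item[(a)] If $t>0$ is not an entrance time, then $Q_x\phi_\ve(s)\to0$ as $\ve\downarrow0$ and $s\to t$ jointly, the value $s=t$ being allowed.
\item[(b)] If $t$ is an entrance time or $t=0$, then $\lim_{s\downarrow t}\limsup_{\ve\downarrow0}|Q_x\phi_\ve(s)|=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U$ be a window at $t$. In case (a) put $E\doteq\{t\}$. In case (b) put $E\doteq(t,b]$, where $b>t$ is an interior point of $U$. In both cases, parts (i) and (ii) of Lemma \ref{lem:jitter} show that
\begin{equation}\label{eq:E}
\ell_j(s)\doteq\sup\bigl(A_j\cap[0,s)\bigr)\in E\qquad\text{for all }s\in E,\ j\in\I(x).
\end{equation}
Define
\[
w_\ve(s)\doteq Q_x\bigl(\psi(t)+\eta_\ve(s)\bigr),\qquad c\doteq\sup_{s\in E}|\psi(s)-\psi(t)|,
\]
and let $K$ be the set of all limits of sequences $w_{\ve_k}(s_k)$ for which $\ve_k\downarrow0$ and $s_k$ converges to a point of $E$. Then $K$ is a bounded subset of $D_x$. We verify that $K$ and $c$ satisfy the hypothesis of Lemma \ref{lem:max}.

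Let $z=\lim_kw_{\ve_k}(s_k)$ with $s_k\to s\in E$, and suppose that $\ip{\nu,z}>0$. Since $z\in D_x$, there is $j\in\I(x)$ with $\sigma_j(\nu)\neq0$. Take any $p\in A_j\cap[0,s)$ and any neighborhood $V$ of $p$ with $\sup V<s$. For large $k$, we have $V\subseteq[0,s_k]$, and both $Z$ and $Z_{\ve_k}$ visit $F_j$ during $V$ by Lemma \ref{lem:jitter}(iii). So $V$ contains a $\nu$-contact time of $(Z_{\ve_k},Z)$, whichever sign $\sigma_j(\nu)$ has. Thus the last $\nu$-contact time $r_k$ in $[0,s_k]$ exists for large $k$. As $p$ and $V$ were arbitrary, $\liminf_kr_k\geq\ell_j(s)$.

Pass to a subsequence along which the $r_k$ have a common index $i$, $r_k\to r$, and $w_{\ve_k}(r_k)\to y$. By \eqref{eq:E}, $r\in[\ell_j(s),s]\subseteq E$, and so $y\in K$. For large $k$, both $r_k$ and $s_k$ lie in $U$. Hence \eqref{eq:loc} gives $i\in\I(x)$ and $\eta_{\ve_k}(r_k)-\eta_{\ve_k}(s_k)\in D_x$. Since $Q_x$ is the identity on $D_x$, the first inequality in \eqref{eq:contact} yields
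\[
\ip{\nu,w_{\ve_k}(r_k)-w_{\ve_k}(s_k)}=\ip{\nu,\eta_{\ve_k}(r_k)-\eta_{\ve_k}(s_k)}\geq0.
\]
The second inequality in \eqref{eq:contact}, together with \eqref{eq:Q}, yields
\[
\sigma_i(\nu)\ip{w_{\ve_k}(r_k),n_i}=\sigma_i(\nu)\ip{\phi_{\ve_k}(r_k)+\psi(t)-\psi(r_k),n_i}\le|\psi(t)-\psi(r_k)|.
\]
Letting $k\to\infty$, we obtain \eqref{eq:max}.

By Lemma \ref{lem:max}, $K\subseteq(c/\delta)B$. Since the $w_\ve$ are uniformly bounded on $U$, this means that
\[
\limsup_{\ve\downarrow0,\ s'\to s}\nB{w_\ve(s')}\le c/\delta,\qquad s\in E,
\]
with $s'=s$ allowed. Finally, $Q_x\phi_\ve(s')=w_\ve(s')+Q_x(\psi(s')-\psi(t))$. Part (a) follows because $c=0$ in that case, and part (b) follows because $c\to0$ as $b\downarrow t$.
\end{proof}

\section{Directional derivatives: Proof of the main result}\label{sec:proof}

In this section we identify the cluster points of the difference quotients and so prove Theorem \ref{thm:main}.

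\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is contained in Lemma \ref{lem:split}, and the formula at time zero in Lemma \ref{lem:pi}. For the rest we may assume that $\tau>0$.

The family $\{\phi_\ve(t)\}_{\ve>0}$ is bounded for each $t$. By Tychonoff's theorem, the functions $\phi_\ve$ therefore lie in a set that is compact for the topology of pointwise convergence on $[0,\tau)$. Let $g$ be any cluster point of $\phi_\ve$ as $\ve\downarrow0$. Given finitely many times, there is then a sequence $\ve_k\downarrow0$ along which $\phi_{\ve_k}\to g$ at those times. In particular, $g(0)=\nabla_{\psi(0)}\pi(X(0))$, and \eqref{eq:loc} shows that for every compact interval $U\subset[0,\tau)$,
\begin{equation}\label{eq:ginc}
(g-\psi)(s)-(g-\psi)(r)\in\spn\{d_i:i\in\I_Z(U)\},\qquad r,s\in U.
\end{equation}

\smallskip
\emph{Step 1: Right limits and continuity.}
Let $t\in[0,\tau)$ and $x\doteq Z(t)$. By \eqref{eq:ginc}, $\proj_x(g-\psi)$ is constant on a window at $t$, so $\proj_xg$ is continuous at $t$. Also $|Q_xg(s)|\le\limsup_{\ve\downarrow0}|Q_x\phi_\ve(s)|$ for every $s$. Proposition \ref{prop:key} thus gives $Q_xg(s)\to0$ as $s\downarrow t$. Hence $g(t+)$ exists and
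\begin{equation}\label{eq:right}
g(t+)=\proj_{Z(t)}\,g(t)\in H_{Z(t)},\qquad t\in[0,\tau).
\end{equation}
If $t>0$ is not an entrance time, Proposition \ref{prop:key}(a) gives $Q_xg(s)\to0=Q_xg(t)$ as $s\to t$, so $g$ is continuous at $t$.

\smallskip
\emph{Step 2: Entrance times.}
Let $t$ be an entrance time, so that $\I(Z(t))=\{i\}$ for some $i$ by Lemma \ref{lem:jitter}(ii). Choose $s<t$ such that $Z$ stays in $G^\circ$ during $[s,t)$. By \eqref{eq:ginc}, $g-\psi$ is constant on $[s,t)$, so $g(t-)$ exists. We claim that
\begin{equation}\label{eq:entrance}
g(t)=
\begin{cases}
g(t-)&\text{if }\ip{g(t-),n_i}\geq0,\\
g(t+)&\text{otherwise.}
\end{cases}
\end{equation}
Choose $\ve_k\downarrow0$ such that $\phi_{\ve_k}\to g$ at $s$ and $t$. On $[s,t]$ the path $Y$ is constant and, by \eqref{eq:loc}, $Z_{\ve_k}$ visits no face other than $F_i$ when $k$ is large. Hence $\eta_{\ve_k}(t)-\eta_{\ve_k}(s)=\lambda_kd_i$ with $\lambda_k\geq0$. Moreover $\ip{\phi_{\ve_k}(t),n_i}\geq0$, because $Z(t)\in F_i$. In the limit,
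\[
g(t)=g(t-)+\lambda d_i\quad\text{with }\lambda\doteq\lim_k\lambda_k\geq0,\qquad\ip{g(t),n_i}\geq0.
\]
If $\lambda=0$, this is the first case of \eqref{eq:entrance}. If $\lambda>0$, then for large $k$ there is a last time $r_k\in(s,t]$ at which $Z_{\ve_k}$ lies on $F_i$, and $\ip{\phi_{\ve_k}(r_k),n_i}\le0$. Applying \eqref{eq:loc} to the intervals $[s,s']$ with $s'<t$ shows that $r_k\to t$. Since $\eta_{\ve_k}$ is constant on $[r_k,t]$, we have $\phi_{\ve_k}(r_k)\to g(t)$, and so $\ip{g(t),n_i}=0$. Then $\ip{g(t-),n_i}=-\lambda<0$, and $g(t+)=g(t)$ by \eqref{eq:right}. This is the second case of \eqref{eq:entrance}.

\smallskip
\emph{Step 3: The derivative problem.}
Steps 1 and 2 show that $g\in\dlr[0,\tau)$. The function $\phi(t)\doteq g(t+)$ therefore lies in $\dr[0,\tau)$ and has the same left limits as $g$. Comparing \eqref{eq:entrance} with \eqref{eq:Theta} at entrance times, and using the continuity of $g$ at all other positive times, we get $g=\Theta_Z(\phi)$ on $(0,\tau)$.

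Let $\eta\doteq\phi-\psi$. By \eqref{eq:right}, $\phi(t)\in H_{Z(t)}$ for all $t<\tau$. By \eqref{eq:right} and Lemma \ref{lem:pi},
\[
\eta(0)=\bigl(g(0)-\psi(0)\bigr)-Q_{Z(0)}\,g(0)\in D_{Z(0)}.
\]
If $s<s'<t<t'<\tau$ and $t'$ lies in a window at $t$, then $\I_Z([s',t'])\subseteq\I_Z((s,t])$. Applying \eqref{eq:ginc} to the endpoints of $[s',t']$ and letting $s'\downarrow s$ and $t'\downarrow t$ gives \eqref{eq:dp}. Thus $(\phi,\eta)$ solves the DP for $\psi$ on $[0,\tau)$, and by Lemma \ref{lem:unique} it is the only solution.

\smallskip
\emph{Step 4: Convergence.}
We have shown that every cluster point $g$ equals $\nabla_{\psi(0)}\pi(X(0))$ at $0$ and $\Theta_Z(\phi)$ on $(0,\tau)$, where $(\phi,\eta)$ is the unique solution of the DP. There is consequently only one cluster point, and by compactness $\phi_\ve\to g$ pointwise on $[0,\tau)$. Hence $\nabla_\psi\esm(X)=g$ on $[0,\tau)$, and parts 1--4 follow from Step 3.
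\end{proof}

\begin{remark}
In \cite{LR18}, condition 2 of the boundary jitter property provides the dense class of perturbations that are constant near the visits of $Z$ to $\Ns$. Here the variation of $\psi$ is absorbed into the constant $c$ of Lemma \ref{lem:max}, which is why that condition can be dropped.
\end{remark}

\end{document}
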